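\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title{Kernels of nilpotency class two separate non-conjugate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon, Lubotzky, McReynolds, Reid and Shusterman proved that every finite group $G$ has a finite extension, with supersolvable kernel, in which non-conjugate subgroups of $G$ have non-isomorphic preimages. We show that, for any prime $p$, the kernel can be a $p$--group of class two and order $p^{46|G|}$. Class two cannot be lowered to class one: a class of finite groups closed under direct products supplies kernels for all $G$ if and only if it contains a nonabelian group. For each $p$ the order is optimal up to the constant in the exponent, and even unrestricted kernels must sometimes have order exponential in $|G|^{1/6}$. The construction also applies to infinite groups.
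\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Let $G$ be a group. By an \emph{extension} of $G$ we mean a surjective homomorphism $\varphi\colon\tG\to G$, and for a subgroup $G_i\le G$ we write $\tG_i=\varphi^{-1}(G_i)$. The extension \emph{separates} $G_1$ and $G_2$ if $\tG_1\not\cong\tG_2$. This never happens when $G_1$ and $G_2$ are conjugate, and we call the extension \emph{separating} if it happens for every other pair.

Karshon, Lubotzky, McReynolds, Reid and Shusterman \cite[Theorem 1.1]{KLMRS} proved that every finite group has a finite separating extension, and used this to answer a question of D.~Prasad. Their kernel is the supersolvable group built by Cornulier and Sambale to realize $G$ as an outer automorphism group, see \cite{Sambale}. For $|G|=n\ge3$ it has the form $P\rtimes(\F_p^\times)^n$, where $p\ge n+2$ and $P$ is a $p$--group of class $n$. By Witt's formula $|P|=p^{(1+o(1))n^{n-1}}$. Our main result finds a much smaller kernel inside a power of any nonabelian finite group fixed in advance.

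\begin{thm}\label{Main}
Let $T$ be a nonabelian finite group. Every finite group $G$ has a split separating extension $\varphi\colon\tG\to G$ whose kernel is a subgroup of $T^{19|G|}$. Moreover, for every $G_1\le G$ and every injective homomorphism $\psi\colon\tG_1\to\tG$ there is $g\in G$ such that
\begin{equation}\label{Rigid}
\varphi(\psi(x))=g\varphi(x)g^{-1}\qquad\text{for all }x\in\tG_1.
\end{equation}
\end{thm}

In particular, $\tG_1$ embeds in $\tG_2$ exactly when $G_1$ is conjugate to a subgroup of $G_2$. The case $|T|=p^3$ gives the following.

\begin{cor}\label{ClassTwo}
For every prime $p$, every finite group $G$ has a split separating extension whose kernel has order $p^{46|G|}$, nilpotency class two, and exponent $p$ (exponent $4$ if $p=2$). Consequently, if $G$ is a $p$--group, or is nilpotent, then it has a finite separating extension of the same kind.
\end{cor}

The idea of encoding a graph in a group of class two goes back to Heineken and Liebeck \cite{HL}. For odd $p$ they realized any finite group as the automorphism group, modulo central automorphisms, of a $p$--group of class two. When $p\nmid 2|G|$, their groups and the Schur--Zassenhaus theorem already lead to a separating extension with kernel of class two, since the kernel is then a normal Sylow subgroup. Theorem \ref{Main} needs no coprimality, and encodes $G$ in a family of hyperplanes in a way that works for every $T$.

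For an arbitrary group, \cite[Theorem 1.3]{KLMRS} gives a separating extension with nonabelian simple kernel. Our construction applies here too.

\begin{thm}\label{Infinite}
Let $T$ be a nonabelian finite group. Every group $G$ has a split separating extension $\tG\to G$ whose kernel is a subgroup of a Cartesian power of $T$. Every isomorphism $\psi\colon\tG_1\to\tG_2$ satisfies \eqref{Rigid} for some $g\in G$, and $\tG$ is generated by a copy of $G$ and finitely many other elements.
\end{thm}

Thus kernels of class two and finite exponent suffice for all groups. The rest of the introduction explains in what sense these results are best possible.

\subsection{Abelian Kernels}

After Corollary \ref{ClassTwo} one would like an abelian kernel. This is impossible, even if the extension is allowed to be non-split and to depend on the pair of subgroups, and we can say exactly which subgroups are responsible. Recall that a finite group $H$ is \emph{$p$--hypo-elementary} if $H/O_p(H)$ is cyclic, and \emph{hypo-elementary} if this holds for some prime $p$.

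\begin{thm}\label{Abelian}
For a finite group $H$ the following are equivalent:
\begin{enumerate}
\item Whenever $G_1\cong H$ and $G_2$ are non-conjugate subgroups of a finite group $G$, some extension of $G$ with finite abelian kernel separates them.
\item $H$ is hypo-elementary.
\end{enumerate}
\end{thm}

For example, (1) fails for the dihedral group of order $12$. Allowing infinite abelian kernels does not remove the obstruction, see Remark \ref{InfAb}. In contrast, an argument of de Smit, recently generalized by Solomatin \cite{Solomatin}, uses an abelian kernel to determine a subgroup up to conjugacy from an induced representation of $\tG$. In our problem only the abstract group $\tG_1$ is given.

Commutativity turns out to be the only obstruction.

\begin{thm}\label{Dichotomy}
Let $\mathcal C$ be a class of finite groups closed under isomorphisms and finite direct products. Then every finite group has a separating extension with kernel in $\mathcal C$ if and only if $\mathcal C$ contains a nonabelian group.
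\end{thm}

\subsection{The Order of the Kernel}

The first part of the next theorem shows that, for each $T$ and each $p$, the exponents in Theorem \ref{Main} and Corollary \ref{ClassTwo} are optimal up to a constant factor. The second part places no restriction on the finite kernel. It is the only result here that uses the classification of finite simple groups.

\begin{thm}\label{Size}
\leavevmode
\begin{enumerate}
\item Let $\pi$ be a nonempty finite set of primes. There are $c>0$ and arbitrarily large finite abelian groups $G$ such that every separating extension of $G$ whose kernel $N$ is a finite $\pi$--group has $|N|\ge 2^{c|G|}$.
\item There are arbitrarily large finite supersolvable groups $G$ such that, in every finite separating extension $\tG\to G$, the kernel has order greater than $2^{|G|^{1/6}-1}$ and $\tG$ is not supersolvable.
\end{enumerate}
\end{thm}

So nilpotency and solvability of $G$ can always be passed on to $\tG$, but supersolvability cannot. Let $f(G)$ be the least order of the kernel of a separating extension of a finite group $G$. Our results give
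\[
\frac16\le\limsup_{|G|\to\infty}\frac{\log\log (2f(G))}{\log|G|}\le1 .
\]
We have not been able to close this gap.

\begin{question}
What is the value of this limit superior?
\end{question}

\section{A Rigid Family of Hyperplanes}\label{Hyper}

In this section $G$ is any group and $q$ is any prime. The first lemma is due to Babai. For finite groups we include the short argument, whose idea comes from \cite{Babai74}.

\begin{lem}\label{Cayley}
There are subsets $S_1,S_2,S_3\subseteq G$ such that every permutation $\tau$ of $G$ satisfying $\tau(gS_i)=\tau(g)S_i$ for all $g$ and $i$ is a left translation.
\end{lem}

\begin{proof}
By \cite{Babai78}, every infinite group has a Cayley digraph whose only automorphisms are the left translations, so for infinite $G$ we take each $S_i$ to be its connection set. The trivial group needs no proof.

Otherwise, let $s_1,\dots,s_d$ be a minimal generating set of the finite group $G$, and put
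\[
S_1=\{s_1,\dots,s_d\},\qquad S_2=\{s_k^{-1}s_{k+1}:1\le k<d\},\qquad S_3=\{s_1\}.
\]
If $s_j=s_is_k^{-1}s_{k+1}$, then $j\ne i$, and by minimality no generator occurs exactly once in this relation. Hence $\{i,j\}=\{k,k+1\}$. So for $i<d$ the set $S_1\cap s_iS_2$ consists of $s_{i+1}$ and possibly $s_{i-1}$.

Fix $g\in G$. The permutation $x\mapsto\tau(g)^{-1}\tau(gx)$ satisfies the same hypothesis as $\tau$ and fixes $1$, so it preserves $S_1$ and fixes $s_1$. If it fixes $s_1,\dots,s_i$, then it preserves $S_1\cap s_iS_2$, and so fixes $s_{i+1}$. Thus $\tau(gs_i)=\tau(g)s_i$ for all $g$ and $i$, which gives $\tau(x)=\tau(1)x$.
\end{proof}

Let $\Theta$ be the graph obtained from the cycle $1,2,\dots,8$ by adding the edges $\{1,4\}$ and $\{2,6\}$. It is connected, has ten edges and no triangles, and all its degrees are $2$ or $3$. The vertices of degree $3$ induce the path $4,1,2,6$. The remaining vertices $3,5,7,8$ have the sets of neighbors $\{2,4\}$, $\{4,6\}$, $\{6\}$, $\{1\}$ on this path. These four sets are distinct and are not permuted by reversing the path, so $\Theta$ has no nontrivial automorphism.

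Put $X=G\times\{1,\dots,8\}$, with $G$ acting by left multiplication on the first factor, and put $S_4=\dots=S_8=\{1\}$. Let $\Omega$ be the following family of subsets of $X$:
\begin{itemize}
\item the singletons;
\item the \emph{edges} $\{(g,i),(g,j)\}$, where $g\in G$ and $\{i,j\}$ is an edge of $\Theta$;
\item the sets $Y_g=\bigcup_{i=1}^8 (gS_i\times\{i\})$, where $g\in G$.
\end{itemize}
Then $G$ acts freely on $\Omega$ with $8+10+1=19$ orbits.

Let $V$ be the $\F_q$--vector space with basis $X$. It is a free $\F_q[G]$--module of rank $8$. For $\omega\in\Omega$, let $\lambda_\omega\colon V\to\F_q$ be the linear form which is $1$ on $\omega$ and $0$ on $X\setminus\omega$, and let $V_\omega=\ker\lambda_\omega$.

\begin{lem}\label{Arrangement}
\leavevmode
\begin{enumerate}
\item Any two of the forms $\lambda_\omega$ are linearly independent.
\item Every nonzero vector of $V$ lies outside at least two of the hyperplanes $V_\omega$.
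\item If a linear automorphism $\sigma$ of $V$ permutes these hyperplanes, then there is $g\in G$ with $\sigma(V_\omega)=V_{g\omega}$ for all $\omega\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because the members of $\Omega$ are distinct and nonempty. For (2), suppose that $\lambda_{\{v\}}$ does not vanish on a given vector, and choose an edge $\{u,v\}$. Since $\lambda_{\{u,v\}}=\lambda_{\{u\}}+\lambda_{\{v\}}$, one of the other two forms in this equation does not vanish on it either.

For (3), call three distinct members of $\Omega$ a \emph{dependent triple} if their forms are linearly dependent, that is, if their hyperplanes meet in codimension two. By (1) all three coefficients of a dependence are nonzero, so no point of $X$ lies in exactly one member of such a triple. The five points $(g,4),\dots,(g,8)$ of $Y_g$ lie in no other $Y_h$, and cannot be covered by two singletons or edges. Hence $Y_g$ is in no dependent triple. Three singletons are independent. Two edges have at least two points in their symmetric difference, so they cannot form a dependent triple with a singleton. Three edges would have to form a triangle. The dependent triples are therefore exactly the triples $\{u\},\{v\},\{u,v\}$ coming from edges.

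It follows that the singletons are the members of $\Omega$ lying in at least two dependent triples. So $\sigma(V_{\{v\}})=V_{\{\bar\sigma(v)\}}$ for a permutation $\bar\sigma$ of $X$. As $\F_qv=\bigcap_{u\ne v}V_{\{u\}}$, we have $\sigma(\F_qv)=\F_q\bar\sigma(v)$. Since $v\in\omega$ if and only if $v\notin V_\omega$, we conclude that $\bar\sigma$ permutes $\Omega$ and that $\sigma(V_\omega)=V_{\bar\sigma(\omega)}$.

In particular $\bar\sigma$ permutes the edges, which form disjoint copies of $\Theta$. Hence $\bar\sigma(g,i)=(\tau(g),i)$ for a permutation $\tau$ of $G$. The set $\bar\sigma(Y_g)$ has more than two points and contains $(\tau(g),8)$, so it equals $Y_{\tau(g)}$. This says that $\tau(gS_i)=\tau(g)S_i$, and Lemma \ref{Cayley} finishes the proof.
\end{proof}

\section{Proving the Main Result}\label{Construction}

We write $[x,y]=xyx^{-1}y^{-1}$, and $[x,K]$ for the subgroup generated by the $[x,y]$ with $y\in K$. After passing to a subgroup, we may assume that all proper subgroups of the nonabelian finite group $T$ are abelian. Such a group is solvable by \cite{MM}, so it has a normal subgroup $A$ of prime index $q$, and $A$ is abelian. Fix $t\in T\setminus A$, and let $\chi\colon T\to\F_q$ be the homomorphism with kernel $A$ and $\chi(t)=1$. We recall some classical properties of $T$.

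\begin{lem}\label{MinNonab}
The center $Z(T)$ is a proper subgroup of $A$, and $C_T(a)=A$ for $a\in A\setminus Z(T)$. Moreover, $T'=\{[a,x]:a\in A\}$ for every $x\notin A$, and $[x,T]=T'$ for every $x\notin Z(T)$.
\end{lem}

\begin{proof}
The first sentence holds because $A$ is abelian of prime index and $T$ is nonabelian. For $x\notin A$ the map $a\mapsto[a,x]$ is an endomorphism of $A$. Its image is normal in $T=A\langle x\rangle$ with abelian quotient, so it is $T'$. For $x\notin Z(T)$ the group $M=[x,T]$ is a nontrivial normal subgroup of $T$ contained in $T'$. Choose $a\in A$ with $1\ne[a,t]\in M$. Then $T=\langle a,t\rangle$ by minimality, so $T/M$ is abelian and $M=T'$.
\end{proof}

Let $G$ be any group, and keep the notation of \S\ref{Hyper} for this prime $q$. The group $G$ acts on $T^\Omega$ by permuting coordinates. We denote by $A_\omega$ and $T'_\omega$ the copies of $A$ and $T'$ in the coordinate $\omega$. For $v\in X$, let $t_v\in T^\Omega$ have coordinate $t$ at those $\omega$ which contain $v$, and $1$ elsewhere. Define
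\[
N=\langle A_\omega,\ t_v:\omega\in\Omega,\ v\in X\rangle,\qquad \tG=N\rtimes G,
\]
and let $\varphi\colon\tG\to G$ be the projection.

The forms $\lambda_\omega$ embed $V$ in $\F_q^\Omega$, and applying $\chi$ to each coordinate of $t_v$ gives the image of $v$. So there is a $G$--equivariant surjective homomorphism $\rho\colon N\to V$ with $\lambda_\omega(\rho(x))=\chi(x_\omega)$ for all $x$ and $\omega$. Put
\[
N_\omega=\rho^{-1}(V_\omega)=\{x\in N:x_\omega\in A\},\qquad B=\ker\rho=\bigcap_{\omega}N_\omega=N\cap A^\Omega .
\]
By Lemma \ref{Arrangement}(1), the subgroups $N_\omega$ are distinct, and
\begin{equation}\label{Pairs}
\text{the projection }N\to T\times T\text{ to any two distinct coordinates is surjective.}
\end{equation}

The next lemma recovers the hyperplanes from the abstract group $N$.

\begin{lem}\label{Centralizers}
The subgroups $N_\omega$ are exactly the centralizers in $N$ of the elements $x\in N$ for which $[x,N]$ has order $|T'|$.
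\end{lem}

\begin{proof}
If all coordinates of $x$ lie in $Z(T)$, then $[x,N]=1$. If at least two do not, then $[x,N]$ maps onto $T'\times T'$ by \eqref{Pairs} and Lemma \ref{MinNonab}. Suppose that $x_\omega$ is the only noncentral coordinate. Then $[x,N]=T'_\omega$. As $Z(T)\le A$, the vector $\rho(x)$ lies in $V_{\omega'}$ for every $\omega'\ne\omega$, so it is zero by Lemma \ref{Arrangement}(2). Thus $x_\omega\in A\setminus Z(T)$ and $C_N(x)=N_\omega$. Finally, each $A_\omega$ contains such an element $x$.
\end{proof}

\begin{prop}\label{Conj}
If $G_1\le G$ and $\psi\colon\tG_1\to\tG$ is an injective homomorphism with $\psi(N)=N$, then \eqref{Rigid} holds for some $g\in G$.
\end{prop}

\begin{proof}
By Lemma \ref{Centralizers}, $\psi$ permutes the $N_\omega$. It therefore preserves $B$, and induces a linear automorphism of $V$ which permutes the $V_\omega$. Lemma \ref{Arrangement}(3) gives $g\in G$ with $\psi(N_\omega)=N_{g\omega}$ for all $\omega$. For $x\in\tG_1$, applying $\psi$ to the equation $xN_\omega x^{-1}=N_{\varphi(x)\omega}$ yields $\varphi(\psi(x))g\omega=g\varphi(x)\omega$. Since $G$ acts freely on $\Omega$, this is \eqref{Rigid}.
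\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $|G|=n$, so that $|\Omega|=19n$ and $B=A^\Omega$. Let $\psi\colon\tG_1\to\tG$ be injective. We show that $\psi(N)=N$ by comparing sizes of conjugacy classes.

A point of $X$ lies in one singleton, at most three edges, and at most $n$ of the sets $Y_g$. So each defining generator $x$ of $N$ has at most $n+4$ nontrivial coordinates. An element of $T$ has at most $|T'|\le|A|$ conjugates, so $x$ has at most $|A|^{n+4}$ conjugates in $N$. Since $\psi(N)$ has index $n$ in $\tG$, the number of conjugates of $\psi(x)$ in $\tG$ is at most
\[
n|A|^{n+4}\le|A|^{6n}.
\]
Now let $e\in\tG\setminus N$. Conjugation by $e$ permutes the factors $A_\omega$ of $B$ in cycles of length at least two, and an element of $C_B(e)$ is determined by one coordinate from each cycle. So $e$ has at least $[B:C_B(e)]\ge|A|^{19n/2}$ conjugates. Hence $\psi(x)\in N$ for every generator $x$, and $\psi(N)=N$.

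Proposition \ref{Conj} now gives \eqref{Rigid}. If the image of $\psi$ is $\tG_2$, then $G_2=gG_1g^{-1}$, so the extension is separating.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ClassTwo}]
Take $T$ to be the group of upper unitriangular $3\times3$ matrices over $\F_p$. Then $|A|=p^2$ and $q=p$, so $|N|=|B||V|=p^{38n}p^{8n}$. The group $N$ maps onto $T$ and embeds in a power of $T$, so it has the same class and exponent as $T$. If $G$ is a $p$--group, so is $\tG$. If $G$ is nilpotent, apply this to each Sylow subgroup and take the direct product. The result is separating because isomorphism and conjugacy of subgroups of a finite nilpotent group can be tested one Sylow subgroup at a time.
\end{proof}

\section{Proof of Theorem \ref{Infinite}}

We use the extension from \S\ref{Construction}. The counting argument is replaced by a study of abelian normal subgroups, in the spirit of Neumann's work on the base group of a wreath product \cite{Neumann}.

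\begin{lem}\label{AbNormal}
Let $N\le E\le\tG$, and let $R$ be the subgroup generated by the abelian normal subgroups of $E$. Then $R=N$ if $T'\le Z(T)$, and $R=B$ otherwise.
\end{lem}

\begin{proof}
Clearly $B\le R$. Let $M$ be an abelian normal subgroup of $E$, and suppose that $e\in M$ has $h=\varphi(e)\ne1$. Choose $\omega\in\Omega$ and $a\in A_\omega$ with $a_\omega\notin Z(T)$. The element $x=[a,e]$ of $M\cap N$ has noncentral coordinates at $\omega$ and $h\omega$, and is trivial elsewhere. By \eqref{Pairs} we get $T'_\omega\times T'_{h\omega}=[x,N]\le M$. But $e$ does not centralize $T'_\omega$, a contradiction. Thus $M\le N$, and $R\le N$.

If $T'\le Z(T)$, then $D=\langle t\rangle T'$ is an abelian normal subgroup of $T$. So $N\cap D^\Omega$ is an abelian normal subgroup of $E$ containing every $t_v$, and $R=N$.

Otherwise $C_T(T')=A$. If some $x\in M$ had $x_\omega\notin A$, then $M$ would contain $\{[a,x]:a\in A_\omega\}=T'_\omega$, which $x$ does not centralize. So $M\le B$, and $R=B$.
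\end{proof}

\begin{lem}\label{Base}
For $G_1,G_2\le G$, every isomorphism $\eta\colon V\rtimes G_1\to V\rtimes G_2$ maps $V$ onto $V$.
\end{lem}

\begin{proof}
Let $M$ be an abelian normal subgroup of $V\rtimes G_1$, and let $h,h'$ be nontrivial elements of its image in $G_1$. Then $(h'-1)V\le M$, so $(h-1)(h'-1)V=0$. As $V$ is free, $hh'+1=h+h'$ in $\F_q[G]$. The coefficient of $1$ forces $hh'=1$ and $q=2$, and then $h=h'$. So the image of $M$ has order at most two.

Taking $M=\eta^{-1}(V)$ shows that $V\cap\eta(V)$ has index at most two in $V$. If an element of $\eta(V)$ had image $h\ne1$ in $G_2$, then $h$ would fix $V\cap\eta(V)$ pointwise, so $|(h-1)V|\le2$. This is impossible in a free module of rank $8$. Hence $\eta(V)\le V$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Infinite}]
By Lemma \ref{AbNormal}, an isomorphism $\psi\colon\tG_1\to\tG_2$ preserves $N$ or preserves $B$. In the second case it also preserves $N$, by Lemma \ref{Base} applied to $\tG_i/B=V\rtimes G_i$. Proposition \ref{Conj} gives \eqref{Rigid}, so $G_1$ and $G_2$ are conjugate. The last assertion holds because the defining generators of $N$ form finitely many $G$--orbits.
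\end{proof}

\section{Proofs of Theorems \ref{Abelian} and \ref{Dichotomy}}

The obstruction to abelian kernels is that they cannot distinguish conjugation in $G$ from conjugation in a group ring of $G$.

\begin{lem}\label{Unit}
Let $\Lambda$ be a commutative ring, and let $\beta_1,\beta_2\colon H\to G$ be injective homomorphisms. Suppose that a unit $u$ of $\Lambda[G]$ satisfies $u\beta_1(h)=\beta_2(h)u$ for all $h\in H$. Then no extension of $G$ by a $\Lambda[G]$--module $M$ separates $\beta_1(H)$ and $\beta_2(H)$.
\end{lem}

\begin{proof}
Dividing by a unit of $\Lambda$, we may assume that $u$ has augmentation $1$. Let $F_\bullet\to\Lambda$ be a free resolution over $\Lambda[G]$, and represent the class $\xi\in H^2(G,M)$ of the extension by a $\Lambda[G]$--linear cocycle $\kappa\colon F_2\to M$. Restriction along $\beta_i$ gives a free resolution $\beta_i^*F_\bullet$ over $\Lambda[H]$, on which $\kappa$ represents $\beta_i^*\xi\in H^2(H,\beta_i^*M)$. This is the class of the preimage of $\beta_i(H)$, viewed as an extension of $H$.

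Multiplication by $u$ is an isomorphism $\beta_1^*M\to\beta_2^*M$. It is also a chain map $\beta_1^*F_\bullet\to\beta_2^*F_\bullet$ lifting the identity of $\Lambda$. Since $u\circ\kappa=\kappa\circ u$, the isomorphism of modules carries $\beta_1^*\xi$ to $\beta_2^*\xi$. The two preimages are therefore isomorphic.
\end{proof}

We obtain units from Conlon's theorem \cite{Conlon}, see also \cite[\S3.5]{Bouc}. Scott \cite{Scott} used the same theorem in his study of integral coset equivalence.

\begin{thm}[Conlon]\label{ConlonThm}
Let $K$ be a finite group, let $Z_1,Z_2$ be finite $K$--sets, and let $p$ be a prime. The following are equivalent: $\Z_p[Z_1]\cong\Z_p[Z_2]$ as $\Z_p[K]$--modules; $\F_p[Z_1]\cong\F_p[Z_2]$ as $\F_p[K]$--modules; $|Z_1^J|=|Z_2^J|$ for every $p$--hypo-elementary subgroup $J\le K$.
\end{thm}

We also use Burnside's theorem that the table of marks $\big(|(K/L)^J|\big)_{L,J}$, indexed by the conjugacy classes of subgroups of $K$, is a nonsingular matrix. In particular, a finite $K$--set is determined by the numbers of fixed points of the subgroups of $K$.

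\begin{proof}[Proof of Theorem \ref{Abelian}]
Suppose that $H$ is not hypo-elementary. By Burnside's theorem there are finite $H$--sets $X_1,X_2$ with
\[
|X_1^J|=|X_2^J|\quad\text{for every proper subgroup }J<H,\qquad |X_1^H|\ne|X_2^H| .
\]
Adding a regular orbit to both, we may assume that they are faithful. They have the same size $m$, so they define embeddings $\beta_1,\beta_2\colon H\to G=\operatorname{Sym}(m)$. The two images have different numbers of fixed points, so they are not conjugate. However, the restrictions of $\beta_1$ and $\beta_2$ to any proper subgroup of $H$ are conjugate homomorphisms.

Let $Z_i$ be the set $G$, with $H\times G$ acting by $(h,g)y=\beta_i(h)yg^{-1}$. If $J\le H\times G$ is $p$--hypo-elementary, so is its projection $H_0$ to $H$, and hence $H_0\ne H$. Choose $w\in G$ with $w\beta_1(h)=\beta_2(h)w$ for $h\in H_0$. Then $y\mapsto wy$ is an isomorphism $Z_1\to Z_2$ of $(H_0\times G)$--sets, so $|Z_1^J|=|Z_2^J|$.

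Theorem \ref{ConlonThm} thus gives an isomorphism $\Z_p[Z_1]\to\Z_p[Z_2]$ for every prime $p$. It commutes with right multiplication by $G$, so it is left multiplication by a unit $u_p$ of $\Z_p[G]$. Equivariance under $H$ says that $u_p\beta_1(h)=\beta_2(h)u_p$. Put $\Lambda=\prod_p\Z_p$ and $u=(u_p)_p$. Every finite $G$--module is a $\Lambda[G]$--module, so Lemma \ref{Unit} shows that (1) fails.

Conversely, let $G_1\le G$ be $p$--hypo-elementary. Choose a prime $\ell\nmid p|G|$, and put
\[
M=\F_p[G/G_1]\oplus\F_\ell[G],\qquad\tG=M\rtimes G.
\]
In each $\tG_i$ the group $\F_\ell[G]$ is the unique Sylow $\ell$--subgroup, and its centralizer is $M$. So an isomorphism $\tG_1\to\tG_2$ preserves $M$ and $\F_p[G/G_1]$. It induces an isomorphism $\alpha\colon G_1\to G_2$, and shows that the two actions of $G_1$ on $G/G_1$, the natural one and the one through $\alpha$, have isomorphic permutation modules over $\F_p$. The first action has a fixed point, so by Theorem \ref{ConlonThm} the second does too. Thus $G_2$ lies in a conjugate of $G_1$, and equals it since $|G_1|=|G_2|$.
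\end{proof}

\begin{rmk}\label{InfAb}
Hertweck \cite[Theorem A]{Hertweck} found a finite group $H$ with a non-inner automorphism $\gamma$ that is induced by conjugation with a unit of $\Z[H]$. The diagonal and the graph of $\gamma$ are non-conjugate subgroups of $H\times H$. By Lemma \ref{Unit} with $\Lambda=\Z$, no extension with abelian kernel, finite or infinite, separates them.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{Dichotomy}]
Necessity follows from Theorem \ref{Abelian}. For sufficiency, let $T\in\mathcal C$ be nonabelian and let $G$ be finite. Consider a $G$--set $\Delta$ made of $m_L\ge1$ copies of $G/L$ for each conjugacy class of subgroups $L$. For non-conjugate $G_1,G_2$, the numbers $|\Delta^{G_1}|$ and $|\Delta^{G_2}|$ are different linear forms in the $m_L$. Avoiding finitely many hyperplanes, we choose the $m_L$ so that $|\Delta^{G_1}|\ne|\Delta^{G_2}|$ for all such pairs. After scaling, the number $m_1$ of regular orbits exceeds $|G|$. Put $K=T^\Delta\in\mathcal C$ and $\tG=K\rtimes G$.

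An element of a single factor of $K$ has at most $|T||G|$ conjugates in $\tG$. An element outside $K$ has at most $|\Delta|-m_1$ cycles on $\Delta$, so it has at least $|T|^{m_1}>|T||G|$ conjugates under $K$. Hence $K$ is the subgroup of $\tG_i$ generated by the elements with at most $|T||G|$ conjugates in $\tG_i$, and every isomorphism $\tG_1\to\tG_2$ preserves $K$.

Decompose $T$ into indecomposable direct factors, of which $r\ge1$ are nonabelian, and decompose $K$ accordingly. Let $\mathcal D$ be the set of nontrivial derived subgroups of these factors of $K$. By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Robinson}, any two decompositions of $K$ into indecomposable factors differ, up to order, by an automorphism that is trivial on $K/Z(K)$. Such an automorphism fixes all commutators, so $\mathcal D$ does not depend on the decomposition. The number of members of $\mathcal D$ that are normal in $\tG_i$ is $r|\Delta^{G_i}|$. Thus $\tG_1\cong\tG_2$ implies $|\Delta^{G_1}|=|\Delta^{G_2}|$, and then $G_1$ and $G_2$ are conjugate.
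\end{proof}

\section{Proof of Theorem \ref{Size}}

We use standard facts on coprime action and on the generalized Fitting subgroup, for which see \cite[\S\S18, 24, 31]{Aschbacher}.

\begin{proof}[Proof of Theorem \ref{Size}(1)]
Fix an odd prime $\ell\notin\pi$, let $v_\ell$ be the $\ell$--adic valuation, and put $\nu=\max_{s\in\pi}v_\ell(s^{\ell-1}-1)$. Let $G=\langle a\rangle\times\langle b\rangle$ with $a$ of order $\ell^k$ and $b$ of order $\ell$, and put $z=a^{\ell^{k-1}}$. A separating extension whose kernel $N$ is a finite $\pi$--group splits by the Schur--Zassenhaus theorem, so we write it as $N\rtimes G$. It separates $\langle b\rangle$ and $\langle bz\rangle$, so $z$ acts nontrivially on $N$.

The group $N$ is generated by $G$--invariant Sylow subgroups. Hence $z$ acts nontrivially on a $G$--invariant Sylow $s$--subgroup for some $s\in\pi$, and so on its Frattini quotient. On this $\F_s$--space $a$ has an eigenvalue of order $\ell^k$. The degree $m$ of that eigenvalue over $\F_s$ satisfies $\ell^k\mid s^m-1$, so
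\[
k\le v_\ell\big(s^{(\ell-1)m}-1\big)=v_\ell(s^{\ell-1}-1)+v_\ell(m)\le\nu+v_\ell(m).
\]
Therefore $\log_2|N|\ge m\ge\ell^{k-\nu}=\ell^{-\nu-1}|G|$.
\end{proof}

For the second part we use an automorphism that acts by conjugation with different elements on different Sylow subgroups, a device familiar from the study of group rings \cite{RZ,Hertweck}. We will show that it lifts to every small extension. We begin with a special case of classical results of It\^o and of Hall and Higman on linear groups of small degree.

\begin{lem}\label{Linear}
Let $\ell$ and $s$ be primes, let $k$ be a field of characteristic different from $s$, and let $d\le\ell-2$. If $y\in\operatorname{GL}_d(k)$ has $\ell$--power order and normalizes a finite $s$--subgroup $Q\le\operatorname{GL}_d(k)$, then $y$ centralizes $Q$.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. If $s=\ell$, then $\langle Q,y\rangle$ is a completely reducible $\ell$--group. Its irreducible constituents have $\ell$--power degree less than $\ell$, so it is abelian.

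Let $s\ne\ell$, and take a counterexample with $Q$ minimal. If $Q$ were abelian, $y$ would permute its fewer than $\ell$ weight spaces, so it would preserve each of them and centralize $Q$. Thus $Q$ is nonabelian, and $y$ centralizes all its proper $y$--invariant subgroups. By \cite[Theorem 5.3.7]{Gorenstein}, it follows that $Q'=Z(Q)$, that $y$ centralizes $Q'$, and that $y$ acts irreducibly and nontrivially on the elementary abelian group $Q/Q'$.

Choose an irreducible constituent of $k^d$ for $Q$ on which $Q'$ acts by a character $\mu\ne1$. Its degree $e$ satisfies $2\le e\le\ell-2$. The pairing $\mu([a,b])$ on $Q/Q'$ is nontrivial and $y$--invariant, hence nondegenerate, so $|Q/Q'|=e^2$. Since $y$ fixes no nontrivial element of $Q/Q'$, we get $\ell\mid(e-1)(e+1)$, which is impossible.
\end{proof}

We write $F(E)$ for the Fitting subgroup of a finite group $E$.

\begin{prop}\label{Central}
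Let $\ell\ge5$ be a prime. Let $E$ be a finite group whose abelian chief factors have dimension at most $\ell-2$ over their prime fields, and whose nonabelian chief factors have order less than $2^\ell$. Put $\overline E=E/F(E)$. Then every surjective homomorphism $\theta$ from $\overline E$ to a group of order $\ell$ is nontrivial on $Z(\overline E)$.
\end{prop}

\begin{proof}
We first show that every $\ell$--element $y\in\overline E$ centralizes $F(\overline E)$. The group $F(E)$ is the intersection of the centralizers of the chief factors of $E$ \cite[5.2.9]{Robinson}. So it suffices to prove that $[y,Q]$ acts trivially on each chief factor $W$ of $E$, where $Q=O_s(\overline E)$ and $s$ is any prime. If $W$ is nonabelian or is an $s$--group, then $E/C_E(W)$ has no nontrivial normal $s$--subgroup, so $Q$ itself acts trivially. In the remaining case Lemma \ref{Linear} applies to the images of $Q$ and $y$ in $\operatorname{GL}(W)$.

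Next, let $L$ be the layer of $\overline E$. Then $L/Z(L)$ is a direct product of chief factors $S^m$ of $E$ with $S$ nonabelian simple. Since $|S|^m<2^\ell$, we have $m<\ell$, so $y$ normalizes each simple factor. We claim that $\ell\nmid|\operatorname{Out}(S)|$. By the classification of finite simple groups, see \cite{Atlas}, a prime $\ell\ge5$ divides $|\operatorname{Out}(S)|$ only if $S$ is of Lie type over a field whose degree over its prime field is divisible by $\ell$, or $S$ is a linear or unitary group whose dimension is divisible by $\ell$. In both cases a Sylow subgroup in the defining characteristic has order at least $2^\ell$, which proves the claim. So $y$ induces an inner automorphism of $L/Z(L)$, and hence of the perfect group $L$.

Now choose an $\ell$--element $y$ with $\theta(y)\ne1$, and write $y=y_0c$ with $y_0\in L$ and $c$ centralizing $L$. As $L$ is perfect, $\theta(c)\ne1$. Both $y$ and $y_0$ centralize $F(\overline E)$. So $c$ centralizes the generalized Fitting subgroup $LF(\overline E)$, and therefore lies in $Z(F(\overline E))$. By the first paragraph, $c$ commutes with a Sylow $\ell$--subgroup of $\overline E$, so the number $j$ of its conjugates is prime to $\ell$. These conjugates commute with one another. Their product is central in $\overline E$, and its image under $\theta$ is $\theta(c)^j\ne1$.
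\end{proof}

\begin{proof}[Proof of Theorem \ref{Size}(2)]
By a theorem of Fouvry \cite{Fouvry}, see also \cite{BH}, there are infinitely many primes $p$ for which $p-1$ has a prime factor $\ell>p^{2/3}$. Fix such a pair with $\ell\ge5$, and let $\zeta\in\F_p^\times$ have order $\ell$. Let an element $\gamma$ of order $\ell$ act on $P=\F_p^2$ and on $R=\F_\ell^2$ by
\[
\begin{pmatrix}1&0\\0&\zeta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
respectively. The group $G=(P\times R)\rtimes\langle\gamma\rangle$ is supersolvable, $F(G)=P\times R$, and $|G|=p^2\ell^3<\ell^6$. Choose lines $P_1<P$ and $R_1<R$, neither preserved by $\gamma$, and put
\[
G_1=P_1\times R_1,\qquad G_2=\gamma(P_1)\times R_1.
\]
The conjugates of $G_1$ are the groups $\gamma^i(P_1)\times\gamma^i(R_1)$, and $G_2$ is not among them.

Let $\varphi\colon E\to G$ be a finite extension such that $E$ is supersolvable or $|\ker\varphi|<2^{\ell-1}$. Since $\ell>|G|^{1/6}$, it is enough to show that $\varphi$ does not separate $G_1$ and $G_2$. Every chief factor of $E$ has prime order or has order less than $2^{\ell-1}$, so Proposition \ref{Central} applies. Put $F=F(E)$. As $\varphi(F)\le P\times R$, the map $\varphi$ induces a surjection $E/F\to\langle\gamma\rangle$. We obtain $x\in E$ which is central modulo $F$ and satisfies $\varphi(x)\in\gamma(P\times R)$.

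Write $F=F_p\times F_{p'}$, where $F_p$ is the Sylow $p$--subgroup of $F$. Then $E$ is the fiber product of $E/F_{p'}$ and $E/F_p$ over $E/F$. Conjugation by $x$ on the first factor and the identity on the second agree on $E/F$. They therefore define an automorphism $\alpha$ of $E$ with
\[
\alpha(e)\equiv xex^{-1}\pmod{F_{p'}},\qquad\alpha(e)\equiv e\pmod{F_p}.
\]
We have $\varphi(F_p)\le P$ and $\varphi(F_{p'})\le R$. So if $\varphi(e)=(a,b)\in P\times R$, these congruences give $\varphi(\alpha(e))=(\gamma(a),b)$. Thus $\alpha$ maps $\varphi^{-1}(G_1)$ into $\varphi^{-1}(G_2)$. The two preimages have the same order, so they are isomorphic.
\end{proof}

\end{document}
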